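\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Maximum percolation time in bootstrap percolation\\ with threshold at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $r$-neighbour bootstrap percolation on the grid $[n]^d$, some sites start out infected, and in each round every site with at least $r$ infected neighbours joins them. Benevides and Przykucki found the largest number of rounds in which the whole grid can become infected when $d=r=2$, and asked what happens for $r\ge3$. We prove that for all $3\le r\le d$ this maximum is $\bigl(\frac{r-1}{2d-r-1}+o(1)\bigr)n^d$. We also show that it has order $n^d$ for every $3\le r\le 2d-1$. The upper bound comes from a sharp inequality between the diameter and the degrees of an arbitrary finite connected subgraph of the integer lattice.
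\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is how slowly an infection can fill a $d$-dimensional grid when a site needs three or more infected neighbours to catch it.

Let $G$ be a finite graph, whose vertices we call \emph{sites}, and let $r$ be a positive integer. The \emph{$r$-neighbour bootstrap process} started from $A\subset V(G)$ is given by $A_0=A$ and
\[
A_t=A_{t-1}\cup\{v\in V(G): |N(v)\cap A_{t-1}|\ge r\}.
\]
The sites of $A_t$ are \emph{infected} at time $t$ and the others are \emph{healthy}. If $A_t=V(G)$ for some $t$, then $A$ \emph{percolates}, and the least such $t$ is its \emph{percolation time}. We write $M_r(G)$ for the largest percolation time of a percolating set, and put $M_r^d(n)=M_r([n]^d)$.

The model is due to Chalupa, Leath and Reich~\cite{CLR}. Its classical setting is the grid $[n]^d$ with $2\le r\le d$. For random initial sets, a line of work that includes the papers of Aizenman and Lebowitz~\cite{AL} and Holroyd~\cite{Hol} led to the determination of the sharp threshold in this whole range by Balogh, Bollob\'as, Duminil-Copin and Morris~\cite{BBDM}. Among extremal problems, the size of the smallest percolating sets has received the most attention; see for instance~\cite{DNR,MN,PS}.

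The problem of the maximum percolation time was posed by Bollob\'as. Benevides and Przykucki solved it for percolating sets of minimum size in the square~\cite{BP1}, and then proved in~\cite{BP2} that $M_2^2(n)=\frac{13}{18}n^2+O(n)$. With Griffiths, they also showed there that $M_2^d(n)=\Theta(n^2)$ for each $d\ge2$. Their paper closes by asking for the maximum time when $r\ge3$, and suggests that its order should jump to $n^d$. A jump of this kind is known on the hypercube $\{0,1\}^d$, where the maximum time is $\lfloor d^2/3\rfloor$ for $r=2$ by Przykucki~\cite{Prz}, and is $2^d/d$ up to a polylogarithmic factor for fixed $r\ge3$ by Hartarsky~\cite{Har}. Related problems for graph bootstrap percolation are surveyed in~\cite{FMS}.

To our knowledge, the asymptotic value of $M_r^d(n)$ was not known for any pair with $3\le r\le d$. Our main result determines it for all of them.

\begin{theorem}\label{thm:main}
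For all fixed $3\le r\le d$,
\[
M_r^d(n)=\frac{r-1}{2d-r-1}\,n^d+O\bigl(n^{d-1/(d-1)}\bigr).
\]
\end{theorem}

For example, $M_3^d(n)\sim n^d/(d-2)$ for $d\ge3$. Also $M_d^d(n)\sim n^d$ for $d\ge3$, in contrast with the constant $13/18$ in the plane. For thresholds beyond the classical range we find the order of magnitude, though not the constant. This confirms the jump suggested in~\cite{BP2} in every case where the process is not trivial.

\begin{theorem}\label{thm:order}
If $3\le r\le 2d-1$ are fixed, then $M_r^d(n)=\Theta(n^d)$. If $r\ge2d$, then $M_r^d(n)\le1$.
\end{theorem}

The constant in Theorem~\ref{thm:main} has a simple heuristic meaning. Suppose that for $T$ rounds a single site is infected per round, each by exactly $r$ neighbours. The perimeter of the infected set then grows by $2(d-r)T$. A healthy site that is not about to be infected meets at most $r-1$ edges of this perimeter, so $2(d-r)T$ can be at most about $(r-1)(n^d-T)$. We have to show that this bound can be attained, and that nothing is gained from periods in which many sites are infected at once. For the second task we prove the following inequality, in which $z^+=\max\{z,0\}$.

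\begin{theorem}\label{thm:diam}
Let $m\ge4$ and let $X$ be a finite connected subgraph of $\ZZ^m$, not necessarily induced. Then
\[
\sum_{v\in V(X)}\bigl(m+2-\deg_X(v)\bigr)^+\ \ge\ m\diam(X)+m+2 .
\]
\end{theorem}

The diameter here is measured inside $X$, and equality holds for every path.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:lower} contains the construction giving the lower bound in Theorem~\ref{thm:main}. In Section~\ref{sec:upper} we prove Theorem~\ref{thm:diam} and deduce the upper bound. Theorem~\ref{thm:order} and two open questions are in Section~\ref{sec:concl}.

\subsection{Relationship to earlier work}

The upper bound in~\cite{BP2} depends on describing the $2$-neighbour process by merging rectangles, which is not possible for $r\ge3$. From that paper we use one construction, called Move~1 there, in which a rectangle is extended by an infected site placed diagonally off a corner.

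Two ideas come from Hartarsky~\cite{Har}. The first is to lead the infection along a path each of whose sites has $r-1$ initially infected neighbours, and to let the end of the path set off percolation. In~\cite{Har} such a path accounts for the long running time. That is too wasteful for our purpose, and our paths serve only to start one two-dimensional process after another. The second is to count the edges whose ends are infected at least two rounds apart. On the grid, the argument of~\cite{Har} gives $M_r^d(n)\le C(r/d)n^d$ for an absolute constant $C$. The sharp constant requires Theorem~\ref{thm:diam}.

Our periodic pattern is a variant of the perfect Lee code of Golomb and Welch~\cite{GW}. Theorem~\ref{thm:diam} may be seen as a lattice relative of Topping's bound on the intrinsic diameter of a submanifold in terms of its mean curvature~\cite{Top} (see also~\cite{Top2}). We do not use those results. Our proof is an averaging argument on spanning trees.

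\section{Notation and preliminary observations}\label{sec:prelim}

Intervals are intervals of integers, and $[n]=[1,n]$. Distances between sites are $\ell_1$ distances, except that $\dist_X$ and $\diam(X)$ refer to the graph distance in $X$. Implicit constants depend only on $d$ and $r$. For a percolating set $A$, the \emph{infection time} $I_A(v)$ is the least $t$ with $v\in A_t$.

We shall bound percolation times from below with the following observation, which holds because $A_t\subset C_t$ by induction.

\begin{fact}\label{fact:barrier}
Let $A\subset C_0\subset\dots\subset C_{T-1}\ne V(G)$. Suppose that, for each $t<T-1$, every site with at least $r$ neighbours in $C_t$ belongs to $C_{t+1}$. If $A$ percolates, then its percolation time is at least $T$.
\end{fact}

We also recall a standard property of the $2$-neighbour process in $\ZZ^2$: two infected rectangles at distance at most $2$ go on to infect the smallest rectangle containing both.

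\section{Slowly percolating sets}\label{sec:lower}

We prove the lower bound for boxes with one long side, as this will be useful in Section~\ref{sec:concl}.

\begin{theorem}\label{thm:lower}
Let $3\le r\le d$ and $\ell\ge n$. Then
\[
M_r\bigl([\ell]\times[n]^{d-1}\bigr)\ge\Bigl(\frac{r-1}{2d-r-1}-O\bigl(n^{-1/(d-1)}\bigr)\Bigr)\ell n^{d-1}.
\]
\end{theorem}

Here is the plan. We place many parallel thin rectangles, called sheets, in the box. Each site of a sheet has $r-2$ neighbours that are infected before that sheet starts, so the sheet runs a $2$-neighbour process, and we make this process infect about one site per round. The sheets are arranged so that a site lying between them is adjacent to at most $r-1$ of them. Each sheet is started by a wire coming from the previous one, and a last wire sets off the infection of the rest of the box.

Assume that $n$ is large and put $L=\lfloor n^{1/(d-1)}\rfloor$. We work in $G=[0,\ell-1]\times[0,n-1]^{d-1}$ and write sites as $(x,h,y)$ with $y\in\ZZ^{d-2}$. The corresponding unit vectors are $e_x,e_h,e_1,\dots,e_{d-2}$. We think of $h$ as the height.

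\subsection{The process in one sheet}

Choose multiples $a\in[L+10,L+17]$ and $b\in[\ell-L-18,\ell-L-11]$ of $8$. A \emph{slot} is a multiple of $8$ strictly between $a$ and $b$.

In the $(x,h)$-plane let $R_4=[a,b]\times[1,4]$. For $5\le k\le L$, let $s_k$ be the site one step diagonally outwards from the top right corner of $R_{k-1}$ if $k$ is odd, and from the top left corner if $k$ is even. Let $R_k$ be the smallest rectangle containing $R_{k-1}$ and $s_k$. Put $R=R_L$, so that $R\subset[a-L,b+L]\times[1,L]$, and
\[
B=\{(x,3)\in R_4: x\equiv0\bmod4\}\cup\{(x,4)\in R_4: x\equiv2\bmod4\}\cup\{s_5,\dots,s_L\}.
\]

\begin{lemma}\label{lem:sheet}
Let $p$ be a slot and let $J=(L-6)(b-a)$.
\begin{enumerate}[(a)]
\item No site has two neighbours in $B\cup\{(p+1,1)\}$.
\item The set $B\cup\{(p,1),(p+1,1)\}$ percolates in $R$ under the $2$-neighbour rule.
\item There are sets $R_4\cup B\subset E_1\subset\dots\subset E_J\subset R_{L-2}\cup B$ such that, for $i<J$, every site with two neighbours in $E_i$ belongs to $E_{i+1}$.
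\end{enumerate}
\end{lemma}

\begin{proof}
The sites in (a) are pairwise at distance at least $3$.

In (b), the sites $(p,1)$, $(p+1,1)$, $(p,3)$ and $(p+2,4)$ infect $[p,p+2]\times[1,4]$. Every even column of $R_4$ meets $B$, so this rectangle grows to $R_4$. Then $R_5,\dots,R_L$ are infected in turn.

For (c), let $5\le k\le L-2$ and $1\le j\le b-a$, and let $R_{k,j}$ be $R_k$ without the $j$ sites of its top row that are farthest from $s_k$. The corner of $R_k$ nearest to $s_{k+1}$ has been removed, so $s_{k+1},\dots,s_L$ are at distance at least $3$ from $R_{k,j}$. Hence the only site outside $R_{k,j}\cup B$ with two neighbours in this set is the removed site nearest to $s_k$. It remains to list the sets $R_{k,j}\cup B$ by increasing $k$ and, for each $k$, by decreasing $j$.
\end{proof}

\subsection{The arrangement of the sheets}

\begin{lemma}\label{lem:pattern}
There is a periodic set $S\subset\ZZ^{d-2}$ of density $\frac{r-1}{2d-r-1}$ such that
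\begin{enumerate}[(a)]
\item if $y\in S$, then exactly $r-2$ of the points $y+e_1,\dots,y+e_{d-2}$ are in $S$;
\item if $y\notin S$, then exactly $r-1$ neighbours of $y$ are in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=2d-r-1$, $k=\lfloor(q-1)/2\rfloor$ and $u=\lfloor(r-2)/2\rfloor$. Since $r\le d$, we have $u\le k$. If $r$ is even, then $q=2k+1$ and $d-2=k+u$, and we set
\[
\varphi(y)=\sum_{i=1}^k iy_i,\qquad \Lambda=[0,u]\cup[k+1,k+u].
\]
If $r$ is odd, then $q=2k+2$ and $d-2=k+1+u$, and we set
\[
\varphi(y)=\sum_{i=1}^k iy_i+(k+1)\Bigl\lfloor\frac{y_{k+1}}2\Bigr\rfloor,\qquad \Lambda=[0,u]\cup[k+1,k+1+u].
\]
We read $\varphi$ and $\Lambda$ modulo $q$ and let $S=\varphi^{-1}(\Lambda)$. In both cases $|\Lambda|=r-1$. The map $\varphi$ is periodic and takes all values equally often along each line parallel to $e_1$, which gives the density. Every residue other than $\varphi(y)$ is taken by $\varphi$ at exactly one neighbour of $y$, which gives (b).

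For (a), we first check that for each $\lambda\in\Lambda$ exactly $u$ of $\lambda+1,\dots,\lambda+k$ lie in $\Lambda$. Let $r$ be even. For $\lambda=j\in[0,u]$ these elements form $[j+1,u]\cup[k+1,k+j]$, and for $\lambda=k+j$ with $j\in[1,u]$ they form $[k+j+1,k+u]\cup[0,j-1]$. If $r$ is odd, then $\Lambda$ consists of $u+1$ pairs $\{\mu,\mu+q/2\}$. The pair containing $\lambda$ contributes nothing, and every other pair contributes one element.

Thus, for $y\in S$, the first $k$ directions give $u$ points $y+e_i$ in $S$. The last $u$ directions do not affect $\varphi$, and give $u$ more. If $r$ is odd, direction $k+1$ gives one more, because $\Lambda+q/2=\Lambda$. The total is $r-2$.
\end{proof}

Let $S_1=S\cap[L]^{d-2}$ and $S_0=(S\cap[L+1]^{d-2})\setminus S_1$. Put $N=\lfloor n/(L+40)\rfloor-2$. The \emph{blocks} are the translates of $R\times[L+1]^{d-2}$ by the vectors $(0,(L+40)z)$ with $z\in[N]^{d-1}$. When discussing a single block we use local coordinates, in which it is $R\times[L+1]^{d-2}$. Its \emph{sheets} are the sets $R\times\{y\}$ with $y\in S_1$. The \emph{supports} of a site $(x,h,y)$ of a sheet are its $r-2$ neighbours $(x,h,y+e_i)$ with $y+e_i\in S$.

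Order the blocks along a Hamilton path of the grid $[N]^{d-1}$, and order the sheets in each block by non-increasing $y_1+\dots+y_{d-2}$. This gives a list $\Sigma_1,\dots,\Sigma_K$ of all sheets, where $K=N^{d-1}|S_1|$. Each support of a site lies in an earlier sheet or in $R\times S_0$.

\subsection{Wires}

A \emph{route} is a lattice path in $(h,y)$-space whose maximal straight segments have length at least $10$, and in which non-consecutive segments are at distance at least $10$. Given a route and a slot $p$, we build a \emph{wire} as follows. Its \emph{core} is the copy of the route in the hyperplane $x=p$. Each site $w$ of the core has $r-1$ \emph{leaves} $w+e$, $e\in D(w)$. The set $D(w)$ consists of $\pm e_x$ and $r-3$ of the vectors $e_h,e_1,\dots,e_{d-2}$, all orthogonal to the edges of the core at $w$. Along each segment, $D$ may change at most once, and only across a middle edge. We call $w$ together with its leaves a \emph{star}, and the wire is the union of its stars.

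At a bend there are $d-3\ge r-3$ vectors to choose from. So a wire always exists, and we may prescribe $D$ at both of its ends.

\begin{lemma}\label{lem:wire}
Let $W$ be a wire.
\begin{enumerate}[(a)]
\item No leaf lies on the core, and the only leaves adjacent to a site of the core are its own.
\item A site $v\notin W$ has at most $r-1$ neighbours in $W$.
\item If $v\notin W$ is adjacent to the star at an end of $W$, and lies in the hyperplane through that end orthogonal to the core, then $v$ has at most $r-2$ neighbours in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
A site outside a star has at most two neighbours in it. If $r=3$ it has at most one, as the star is then a straight segment. So it always has at most $r-2$.

Fix a site $v$. The centres of the stars that contain $v$ or a neighbour of $v$ are pairwise at distance at most $4$. Hence they all lie within distance $3$ of one bend, or all lie on one segment.

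The stars centred within distance $3$ of a bend form the product of an L-shaped path in a coordinate plane with a star in the orthogonal complement. Statement (a) is clear for this product, and a site outside it has at most $2\le r-1$ neighbours in it.

The stars along a segment with direction $e$ lie in distinct hyperplanes orthogonal to $e$, and again (a) is clear. Of any three consecutive stars, the middle one is a translate of one of the other two. So if $v\notin W$, then at most one of $v\pm e$ is in $W$. Moreover, $v$ has at most $r-2$ neighbours in the star in its own hyperplane. This proves (b). In (c), neither of $v\pm e$ is in $W$, since the last two stars are translates of each other.
\end{proof}

For $j<K$ we now define a wire $W_j$ from $\Sigma_j$ to $\Sigma_{j+1}$. These sheets are in the same block or in neighbouring blocks. We can therefore choose $c\in\ZZ^{d-2}$ such that each $c_i$ is congruent to $-20$ modulo $L+40$ and is within distance $21$ of the range of $y_i$ in both blocks. The route of $W_j$ starts immediately above the top row of $\Sigma_j$, and then
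\begin{enumerate}
\item goes up $10$ steps;
\item changes $y_1,\dots,y_{d-2}$, one after another, until $y=c$;
\item moves vertically until it is $11$ steps lower than the bottom row of $\Sigma_{j+1}$;
\item changes $y_1,\dots,y_{d-2}$, one after another, to their values on $\Sigma_{j+1}$;
\item goes up $10$ steps, ending immediately below $\Sigma_{j+1}$.
\end{enumerate}
The route of the last wire $W_K$ starts above $\Sigma_K$, follows steps 1 and 2 with $c=(5,2,\dots,2)$, and then goes up to height $n-2$.

These paths are indeed routes. All their segments have length at least $10$, and successive segments with pairwise distinct directions form a geodesic. The vertical segments are at distance at least $10$ from each other. Finally, the parts before and after step 3 lie at heights differing by at least $19$.

At an end attached to a sheet $R\times\{y\}$, let $D$ consist of $\pm e_x$ and $r-3$ of the vectors $e_i$ with $y+e_i\in S$. At the top end of $W_K$, let $D$ consist of $\pm e_x$ and the vectors $e_i$ with $2\le i\le r-2$. The following property is immediate from these choices.
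\begin{itemize}
\item[$(*)$] A site of a wire within distance $2$ of a block belongs to one of the last two stars at an end attached to that block. Each site of the last star is directly above or below a site of $R\times(S_0\cup S_1)$.
\end{itemize}

It remains to choose the slot $p_j$ of each $W_j$. We require two wires to have different slots if they are attached to a common block, if their routes come within distance $10$, or if one of them is $W_K$. For $j<K$, the wire $W_j$ is in conflict with $O(L^{d-2})=o(n)$ others, and there are at least $n/9$ slots. So we may choose $p_K$ first and the other slots greedily. Distinct wires are then at distance at least $6$.

For $j\le K$, the site $(p_j,L)$ of $\Sigma_j$ is its \emph{exit}. For $j\ge2$, the sites $(p_{j-1},1)$ and $(p_{j-1}+1,1)$ of $\Sigma_j$ are its \emph{entrance} and its \emph{key}.

\subsection{The initial set and its percolation time}

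Let $\Omega$ be the union of the $r$ faces of $G$ given by $x=0$, by $h=n-1$, and by $y_i=0$ for $1\le i\le r-2$. All blocks, and all wires except $W_K$, are at distance at least $10$ from $\Omega$. Let $Z\subset\Omega$ be the set of sites such that
\begin{itemize}
\item $h=n-1$,
\item $(x,y_1)$ is on the boundary cycle of the rectangle $[1,p_K]\times[1,9]$, and
\item $y_i\in\{1,2\}$ for $2\le i\le r-2$.
\end{itemize}
The set $Z$ is connected, and each of its sites has exactly $2+(r-3)=r-1$ neighbours in $\Omega\setminus Z$. The core of $W_K$ ends directly below a site of $Z$, and no leaf is adjacent to $Z$.

The initial set $A$ consists of
\begin{itemize}
\item the copy of $B$ in every sheet, the copy of $R_4$ in $\Sigma_1$, and the keys of the other sheets;
\item the set $R\times S_0$ in every block;
\item the leaves of all wires;
\item the set $\Omega\setminus Z$.
\end{itemize}

\begin{claim}\label{claim:perc}
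The set $A$ percolates.
\end{claim}

\begin{proof}
Suppose that $\Sigma_i$ and $W_i$ are infected for all $i<j$. Then all supports of the sites of $\Sigma_j$ are infected. If $j\ge2$, the entrance of $\Sigma_j$ is infected by its supports, the key and the end of the core of $W_{j-1}$. If $j=1$, the copy of $R_4$ is infected from the start. In both cases Lemma~\ref{lem:sheet}(b) shows that $\Sigma_j$ becomes infected. The infection then passes from its exit along the core of $W_j$.

By induction $W_K$ becomes infected, and hence so does $Z$. Now all of $\Omega$ is infected. Each site $v\notin\Omega$ has the $r$ neighbours $v-e_x$, $v+e_h$, $v-e_1,\dots,v-e_{r-2}$ in $G$. So induction on $x-h+y_1+\dots+y_{r-2}$ completes the proof.
\end{proof}

For $j\in[K]$ and $i\in[J]$, let $C_{j,i}$ be the union of $A$, the sheets $\Sigma_1,\dots,\Sigma_{j-1}$, the wires $W_1,\dots,W_{j-1}$, and the copy of $E_i$ in $\Sigma_j$.

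\begin{claim}\label{claim:slow}
If $v\notin C_{j,i}$ has at least $r$ neighbours in $C_{j,i}$, then $v\in\Sigma_j$ and $v$ has two neighbours in the copy of $E_i$.
\end{claim}

\begin{proof}
Write $C=C_{j,i}$ and let $v\notin C$. We go through the possible positions of $v$.

\smallskip
\emph{Case 1: $v$ is in a sheet.} Let $v=(x,h,y)\in\Sigma_{j'}$ in local coordinates, so that $j'\ge j$ and $(x,h)\notin B$. Call a neighbour of $v$ \emph{stray} if it is in $C$ but is neither in $\Sigma_{j'}$ nor a support of $v$. If $v$ has no stray neighbour, then to have $r$ neighbours in $C$ it needs two in $C\cap\Sigma_{j'}$. By Lemma~\ref{lem:sheet}(a) this forces $j'=j$, which is the desired conclusion.

Suppose that $v$ has a stray neighbour. If this neighbour is in the block, then it lies in a later sheet, and so it is the key of that sheet. Otherwise it lies in the last star of a wire. In both cases $h\in\{1,L\}$ and $|x-p|\le1$, where $p$ is the slot of a wire attached to the block. This wire is determined by $x$, so the stray neighbours include at most one key and at most one site of a wire. They cannot include both. Indeed, in that case $h=1$ and $x=p+1$, but the only site with $x=p+1$ in the last star below the block is directly below the key. So $v$ has exactly one stray neighbour.

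We check that $v$ then has no neighbour in $C\cap\Sigma_{j'}$. If $h=L$, this holds because $a<x<b$ and $C\cap\Sigma_{j'}$ lies in the copy of $R_{L-2}\cup B$. If $h=1$, then $j'>j$, since $R_4\subset E_i$. The only possible neighbour is then the key of $\Sigma_{j'}$, in which case $v$ is the entrance. But a stray neighbour of the entrance could only be the end of the core of $W_{j'-1}$, which is not in $C$. Hence $v$ has at most $r-1$ neighbours in $C$.

In all the remaining cases we show that $v$ has at most $r-1$ neighbours in $C$.

\smallskip
\emph{Case 2: $v$ is in a block but not in a sheet.} Then $v=(x,h,y)$ with $y\notin S$. By $(*)$ it is adjacent to no wire, so Lemma~\ref{lem:pattern}(b) gives the bound.

\smallskip
\emph{Case 3: $v$ is in a wire.} Then $v$ is on the core of some $W_{j'}$ with $j'\ge j$. This core is disjoint from $C$, and the exit, entrance or site of $Z$ next to either of its ends is not in $C$. By Lemma~\ref{lem:wire}(a), the neighbours of $v$ in $C$ are its $r-1$ leaves.

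\smallskip
\emph{Case 4: $v\in\Omega$.} Then $v\in Z$, and its neighbours in $C$ are its $r-1$ neighbours in $\Omega\setminus Z$.

\smallskip
\emph{Case 5: $v$ is outside the blocks, the wires and $\Omega$.} Note that $v$ is adjacent to at most one wire. If it is adjacent neither to a block nor to $\Omega$, we apply Lemma~\ref{lem:wire}(b). If it is adjacent to a block, then it has one neighbour in the blocks, none in $\Omega$, and at most $r-2$ in the wires, by $(*)$ and Lemma~\ref{lem:wire}(c).

Suppose that $v$ is adjacent to $\Omega$. It has at most one neighbour in each of the $r$ faces, and if it has a neighbour in all of them, then the one in the top face is in $Z$. So we may assume that $v$ is also adjacent to a wire, necessarily $W_K$. All sites of $W_K$ have $x\ge5$, $y_1\ge5$ and $y_k\ge2$ for every $k$.

If $v$ has $y_k=1$ for some $2\le k\le r-2$, then $r\ge4$, the only neighbour of $v$ in $W_K$ is $v+e_k$, and $k$ is unique. Thus $v$ has at most two neighbours in $\Omega$, and at most $3\le r-1$ in $C$. Otherwise the only neighbour of $v$ in $\Omega$ is in the top face. Then $v$ has height $n-2$, and by Lemma~\ref{lem:wire}(c) it has at most $r-2$ neighbours in $W_K$.
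\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
List the $KJ$ sets $C_{j,i}$ in lexicographic order. By Claim~\ref{claim:slow} and Lemma~\ref{lem:sheet}(c), they satisfy the hypothesis of Fact~\ref{fact:barrier}. By Claim~\ref{claim:perc}, the set $A$ therefore percolates in time at least
\[
KJ=N^{d-1}|S_1|(L-6)(b-a)=\frac{r-1}{2d-r-1}\,\ell n^{d-1}\Bigl(1-O\Bigl(\frac1L+\frac Ln\Bigr)\Bigr).
\]
Since $L^2\le n$, the theorem follows.
\end{proof}

\section{Computing the asymptotic value of $M_r^d(n)$}\label{sec:upper}

Let $X$ be a finite connected subgraph of $\ZZ^m$, and let $e_1,\dots,e_m$ now be the unit vectors of $\ZZ^m$. For $\theta\in\RR^m$, a vertex $v$ of $X$ is a \emph{$\theta$-peak} if there is no edge $uv$ of $X$ with $\theta\cdot u>\theta\cdot v$. Let $\beta(\theta)$ be the number of $\theta$-peaks. Let $\sigma$ be a uniformly random element of $\{-1,1\}^m$, and let $\sigma^i$ be $\sigma$ with its $i$th coordinate replaced by $0$. The main step towards Theorem~\ref{thm:diam} is that a graph of large diameter has many peaks.

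\begin{prop}\label{prop:peaks}
Every finite connected subgraph $X$ of $\ZZ^m$ satisfies
\[
\diam(X)+m\le\sum_{i=1}^m\EE\,\beta(\sigma^i).
\]
\end{prop}

\begin{proof}
For a tree $H\subset X$ and $\theta\in\RR^m$, define
\[
F_H(\theta)=\sum_{v\in V(H)}\theta\cdot v-\sum_{uv\in E(H)}\min\{\theta\cdot u,\theta\cdot v\}.
\]
If $uv$ is parallel to $e_i$, the minimum equals $\frac12\theta\cdot(u+v)-\frac12|\theta_i|$. Writing $n_i(H)$ for the number of edges of $H$ parallel to $e_i$, we get
\begin{equation}\label{eq:F}
F_H(\theta)=\theta\cdot g_H+\frac12\sum_{i=1}^m n_i(H)|\theta_i|,
\qquad\text{where } g_H=\sum_{v\in V(H)}\Bigl(1-\frac{\deg_H(v)}2\Bigr)v .
\end{equation}
Let $F(\theta)$ be the minimum of $F_H(\theta)$ over the spanning trees $H$ of $X$. We prove three inequalities for $F$.

First, let $x,y$ be vertices with $\dist_X(x,y)=\diam(X)$. Deleting a vertex of degree one from $H$ does not increase $F_H(\sigma)$, and by such deletions any spanning tree can be reduced to a path from $x$ to $y$. Applying~\eqref{eq:F} to this path gives $2F(\sigma)\ge\sigma\cdot(x+y)+\diam(X)$. Hence
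\begin{equation}\label{eq:one}
\diam(X)\le2\,\EE F(\sigma).
\end{equation}

Second, \eqref{eq:F} shows that $\sum_iF_H(\sigma^i)=(m-1)F_H(\sigma)$ for every $H$. Choosing a spanning tree with $F_H(\sigma)=F(\sigma)$, we obtain $\sum_iF(\sigma^i)\le(m-1)F(\sigma)$, that is,
\begin{equation}\label{eq:two}
F(\sigma)\le\sum_{i=1}^m\bigl(F(\sigma)-F(\sigma^i)\bigr).
\end{equation}

Third, we claim that whenever $\tau\in\RR^m$ has $\tau_i=0$,
\begin{equation}\label{eq:three}
F(\tau+e_i)+F(\tau-e_i)-2F(\tau)\le\beta(\tau)-1 .
\end{equation}
Give each edge $uv$ of $X$ the weight $\min\{\tau\cdot u,\tau\cdot v\}$. The spanning trees with $F_H(\tau)=F(\tau)$ are those of maximum weight. For every vertex $v$ that is not a $\tau$-peak, select an edge $f_v$ from $v$ to a vertex $u$ with $\tau\cdot u>\tau\cdot v$. The selected edges are distinct, and none is parallel to $e_i$.

Build a spanning tree $H$ of maximum weight by Kruskal's algorithm~\cite{Kru}: examine the edges in order of non-increasing weight, and keep each one that creates no cycle. Among edges of equal weight, examine the selected ones first. The edge $f_v$ has weight $\tau\cdot v$. No edge at $v$ has larger weight, and any other selected edge at $v$ has smaller weight. So $f_v$ is the first edge at $v$ to be examined, and it is kept. It follows that
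\[
n_i(H)\le(|V(X)|-1)-(|V(X)|-\beta(\tau))=\beta(\tau)-1 .
\]
By~\eqref{eq:F} we have $F_H(\tau+e_i)+F_H(\tau-e_i)=2F(\tau)+n_i(H)$, and~\eqref{eq:three} follows.

Taking $\tau=\sigma^i$ in~\eqref{eq:three} and averaging gives $2\,\EE\bigl(F(\sigma)-F(\sigma^i)\bigr)\le\EE\,\beta(\sigma^i)-1$. Summing over $i$ and using~\eqref{eq:one} and~\eqref{eq:two} completes the proof.
\end{proof}

A vertex of large degree is rarely a peak, while vertices of small degree can be removed by induction. This is how we pass from peaks to degrees.

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
Write $\delta(X)=\sum_v(m+2-\deg_X(v))^+$. We use induction on the number of vertices. For a single vertex there is equality. Otherwise, fix $x\ne y$ with $\dist_X(x,y)=\diam(X)$.

Suppose that some $v\notin\{x,y\}$ has degree $k\le(m+2)/2$. If $x$ and $y$ lie in the same component $Y$ of $X-v$, then
\[
\delta(Y)\le\delta(X)-(m+2-k)+k\le\delta(X)\qquad\text{and}\qquad\diam(Y)\ge\diam(X),
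\]
and we apply the induction hypothesis to $Y$. If not, then $X$ is the union of two smaller connected graphs $X_1\ni x$ and $X_2\ni y$ that have only $v$ in common. Then
\[
\delta(X)=\delta(X_1)+\delta(X_2)-(m+2)\qquad\text{and}\qquad\diam(X_1)+\diam(X_2)\ge\diam(X),
\]
and we apply the induction hypothesis to both.

We may therefore assume that every vertex other than $x$ and $y$ has degree greater than $(m+2)/2$. Let $w(v)=\sum_{i=1}^m\PP(v\text{ is a }\sigma^i\text{-peak})$. We claim that
\begin{equation}\label{eq:local}
m\,w(v)-\bigl(m+2-\deg_X(v)\bigr)^+\le
\begin{cases}
0&\text{if }v\notin\{x,y\},\\
(m+1)(m-2)/2&\text{if }v\in\{x,y\}.
\end{cases}
\end{equation}
Let $k=\deg_X(v)$, and call a direction $j$ \emph{full} if $X$ joins $v$ to both $v+e_j$ and $v-e_j$. If $j$ is full, then $v$ is not a $\sigma^i$-peak for any $i\ne j$. So $w(v)=0$ if two directions are full.

If exactly one direction is full, put $s=k-2\in[0,m-1]$. Then $w(v)=2^{-s}$. Since $2^s(m-s)\ge(s+1)(m-s)\ge m$, the left side of~\eqref{eq:local} is at most $0$.

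If no direction is full, then $1\le k\le m$ and
\[
w(v)=k2^{-(k-1)}+(m-k)2^{-k}=(m+k)2^{-k}.
\]
For $v\notin\{x,y\}$ we have $k\ge4$ and $k\le m\le2k-3$, and we need $m(m+k)\le2^k(m+2-k)$. The left side is convex in $m$ and the right side is linear, so it suffices to check $m=k$ and $m=2k-3$. There the inequality reads $k^2\le2^k$ and $6k-9\le2^k$, and both hold for $k\ge4$. For $v\in\{x,y\}$, the left side of~\eqref{eq:local} equals $(m+1)(m-2)/2$ if $k=1$. If $k\ge2$ it is at most $m(m+2)/4-2=(m+4)(m-2)/4$, which is smaller. This proves~\eqref{eq:local}.

Summing~\eqref{eq:local} over $v$ and using Proposition~\ref{prop:peaks}, we conclude that
\[
\delta(X)\ge m\bigl(\diam(X)+m\bigr)-(m+1)(m-2)=m\diam(X)+m+2.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:upper}
Let $3\le r<d$. If $A$ percolates in $[n]^d$ in time $T$ under the $r$-neighbour rule, then
\[
(2d-r-1)(T+1)\le(r-1)(n^d-|A|)+2dn^{d-1}.
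\]
\end{theorem}

\begin{proof}
Put $m=2d-r-1$. Then $m\ge d\ge4$, so we may regard $[n]^d$ as a subgraph of $\ZZ^m$.

Let each site $v\notin A$ \emph{reserve} the edges to $r-1$ of its neighbours with the smallest infection times, breaking ties arbitrarily. Let $X$ be the spanning subgraph of $[n]^d$ formed by the edges that are not reserved. A site $v$ has at most $r-1$ neighbours $u$ with $I_A(u)\le I_A(v)-2$, and it reserves the edges to all of them. Hence $I_A$ changes by at most $1$ along each edge of $X$, and takes at most $\diam(Y)+1$ values on each component $Y$ of $X$. All the values $0,\dots,T$ occur, so Theorem~\ref{thm:diam} gives
\[
m(T+1)\le\sum_Ym\bigl(\diam(Y)+1\bigr)\le\sum_{v\in[n]^d}\bigl(m+2-\deg_X(v)\bigr)^+ .
\]
Let $\rho(v)$ be the number of edges of $\ZZ^d$ at $v$ that leave $[n]^d$ or are reserved by their other end. Then $\deg_X(v)\ge2d-(r-1)-\rho(v)=m+2-\rho(v)$. The last sum is therefore at most
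\[
\sum_{v\in[n]^d}\rho(v)=(r-1)(n^d-|A|)+2dn^{d-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Theorem~\ref{thm:lower} with $\ell=n$. For $r<d$ the upper bound is Theorem~\ref{thm:upper}. For $r=d$ the constant is $1$, and $M_d^d(n)\le n^d$ because every round infects a new site.
\end{proof}

\section{Concluding remarks and further questions}\label{sec:concl}

Thresholds above $d$ can be reduced to the case in which the threshold equals the dimension, by folding a long box into the grid.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
If $r\ge2d$, a healthy site can be infected only after all its neighbours. The sites outside a percolating set are then pairwise non-adjacent, and the time is at most $1$. By Theorem~\ref{thm:main} and the bound $M_r^d(n)\le n^d$, it remains to prove the lower bound for $d<r\le2d-1$. Put $k=2d-r\ge1$ and $j=d-k+1\ge2$.

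We first find a long induced path in $[n]^j$. Take the segments $[2,n-1]\times\{z\}$, where all coordinates of $z\in[2,n-1]^{j-1}$ are even, and order them so that consecutive points $z$ differ by $2$ in one coordinate. Join consecutive segments through the site between their ends, using the two ends alternately. Extend each of the two free ends by one step, to a face of $[n]^j$. The result is an induced path $P$ with $\ell=\Theta(n^j)$ sites, each of which has exactly $2j-2$ neighbours in $[n]^j\setminus P$.

Infect every site of $[n]^d$ outside $P\times[n]^{k-1}$. Since $r-(2j-2)=k$, the remaining sites follow the $k$-neighbour process on a copy of $[\ell]\times[n]^{k-1}$. Thus
\[
M_r^d(n)\ge M_k\bigl([\ell]\times[n]^{k-1}\bigr),
\]
and it suffices to show that the right side has order $\ell n^{k-1}$. For $k\ge3$ this is Theorem~\ref{thm:lower}, and for $k=1$ the right side is $\ell-1$. For $k=2$ we use the inequality
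\[
M_2([s]\times[t])\ge M_2([s-1]\times[t-1])+s-1\qquad(s>t\ge3),
\]
which is part of the recursion proved in~\cite{BP2}. Applied $n-2$ times, it gives $M_2([\ell]\times[n])\ge(n-2)(\ell-n)$.
\end{proof}

For $d<r<2d$, each newly infected site uses up $r$ edges, so $M_r^d(n)\le(d/r)n^d$. We have not determined the constant in this range.

\begin{question}
What is the asymptotic value of $M_r^d(n)$ for $d<r<2d$? For which pairs is it $(d/r)n^d$?
\end{question}

The heuristic count of Section~\ref{sec:intro} can be made in any regular graph. Our construction needs $n$ to be large in terms of $d$, and the boundary term in Theorem~\ref{thm:upper} is too large when $n=2$. Even so, the count suggests a sharp form of Hartarsky's theorem.

\begin{question}
Is it true that $M_r(\{0,1\}^d)=(r-1+o(1))2^d/d$ for every fixed $r\ge3$, as $d\to\infty$?
\end{question}

\end{document}
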